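# Efficient estimation of a threshold in the unknown volatility of an Itô process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process $X$ and a covariate process $Y$ are observed at $n$ equidistant times in a fixed interval. The volatility switches regime whenever $(X,Y)$ crosses an unknown hyperplane $x=\theta\cdot y$. The drift is unknown, and in each regime the volatility is an unknown adapted process, Hölder continuous of an unknown order. We construct an estimator of $\theta$ that converges at rate $n$, identify its stable limit, and give asymptotically exact confidence intervals. For threshold diffusions whose coefficients are Hölder continuous of order above $1/2$ in space, the estimator attains the local asymptotic minimax risk of the model in which all coefficients are known.

**Keywords:** Itô processes, discrete time observations, threshold estimation, local time, asymptotic efficiency

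## 1 Introduction

The location of a discontinuity was first studied for densities of independent observations; see Chernoff and Rubin (1956) and Ibragimov and Has'minskii (1981). The subject then spread to threshold autoregression (Chan, 1993) and to regression models with discontinuous conditional densities (Hirano and Porter, 2003; Chernozhukov and Hong, 2004). For ergodic diffusions observed over a long time, thresholds in the drift were treated by Kutoyants (2012) and by Su and Chan (2015).

Thresholds in the volatility describe layered media and the dependence of financial risk on the price level. When the threshold is known, the volatility on its two sides can be estimated from high frequency data (Lejay and Pigato, 2018; Robert, 2023). The closest work to ours is that of Brutsche and Rohde (2025). They consider oscillating Brownian motion, the driftless scalar diffusion whose volatility takes two constant values. Taking these values as known, they prove that the maximum likelihood estimator of the threshold is $n$-consistent and has a stable limit of Poisson type. Brutsche, Hahn and Rohde (2026) pursue the problem in a null-recurrent setting. We claim no novelty for the rate $n$ in the two-constant model, whether or not the constants are known.

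The analysis of Brutsche and Rohde rests on an explicit likelihood. To our knowledge, it has remained open whether the rate $n$ can be reached when the volatility is an unknown function or an unobserved process, whether it can be reached for a threshold hyperplane, and what the best asymptotic risk is. We answer the first two questions affirmatively, without a Markov assumption. We answer the third for threshold diffusions and for exogenous volatility, and find that ignorance of the coefficients costs nothing.

Our strategy is the one Iacus and Yoshida (2009) devised for a change of volatility in *time*. First stage estimates are inserted into a quasi-likelihood. An inequality of Hájek–Rényi type, valid uniformly in the inserted values, shows that a random linear drift dominates the fluctuations. Freezing the coefficients slightly in the past then yields a mixed limit.

Two changes are needed for a threshold in *space*. We build the quasi-likelihood from the positions of the observations instead of their increments, because the discontinuity of the transition density is what produces the rate $n$, as Brutsche and Rohde's work shows. Also, the contrast is no longer a martingale in the parameter. We therefore derive the maximal inequality from bracketing and from a local limit theorem for non-Markov processes with discontinuous coefficients. The latter combines Levi's parametrix with the freezing idea of Fournier and Printems (2010). The use of Bayes estimators and the averaging argument for the lower bound go back to Ibragimov and Has'minskii (1981). Posterior intervals in nonregular models were studied by Chernozhukov and Hong (2004).

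Section 2 defines the model and the estimator. Sections 3 and 4 give the rate and the limit distribution, and Section 5 proves efficiency. These sections take an initial estimator as given, and Section 6 constructs one. Section 7 contains examples.

## 2 Estimator for the threshold of the volatility

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_1$. The processes $X$ and $Y$ are adapted, with values in $\mathbb R$ and $\mathbb R^p$. The sample is $(X_{t_i},Y_{t_i})_{i=0}^n$, where $t_i=ih$ and $h=1/n$. For a pair $\alpha=(\alpha^-,\alpha^+)$, write $\alpha(z)=\alpha^+$ if $z>0$ and $\alpha(z)=\alpha^-$ if $z\le0$.

Let $\theta^*\in\mathbb R^p$ be the true parameter and put $Z=X-\theta^*\cdot Y$. We assume that
$$dZ_t=b_t\,dt+\sqrt{a_t(Z_t)}\,dW_t, \tag{1}$$
where $W$ is a Wiener process and $b$ and $a=(a^-,a^+)$ are unobserved. The choice $Y\equiv1$ gives an ordinary threshold level.

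**[H]**
- (i) $b$ is progressively measurable and has bounded paths.
- (ii) $a^\pm$ are adapted and strictly positive. The paths of $a^\pm$ and $Y$ are Hölder continuous of some nonrandom order $\gamma_0>0$.
- (iii) Every $(\mathcal F_t)$-martingale is continuous.

Condition (iii) holds for Brownian filtrations, with any initial $\sigma$-field. It is not needed for the rate.

Let $L^x_t$ be the local time of $Z$ at level $x$, and $L=L^0$. Set
$$w_t=\log\frac{a^+_t}{a^-_t},\qquad \nu(dt,dz)=\frac{dL_t\,dz}{a_t(z)},\qquad D=\int_0^1\Big(\frac1{a_t^-}-\frac1{a_t^+}\Big)Y_t\,dL_t .$$
The path need not reach the threshold. We therefore work on the event
$$\Omega_0=\Big\{\int_0^1w_t^2\,Y_tY_t^{\mathsf T}\,dL_t\ \text{ is positive definite}\Big\}.$$
A statement made "on $\Omega_0$" refers to the restriction of $P$ to $\Omega_0$. We suppose that an initial estimator $\tilde\theta_n$ is available.

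**[C]** $|\tilde\theta_n-\theta^*|=o_p(r_n)$ on $\Omega_0$, where $r_n=n^{-1/5}$.

Put $m=\lceil\log n\rceil$, $\kappa=n^{-1/10}$, $T_J=\lfloor nJ/m\rfloor/n$ and $B_J=(T_{J-1},T_J]$ for $J=1,\dots,m$. With $\tilde Z_i=X_{t_i}-\tilde\theta_n\cdot Y_{t_i}$, define
$$\hat\lambda^\pm_J=m^{-3}+\frac1{n\kappa}\#\{i:\ t_i\in B_J,\ 0<\pm\tilde Z_i\le\kappa\},$$
$$\hat w_J=\log\frac{\hat\lambda_J^-}{\hat\lambda_J^+},\qquad \hat D_n=\sum_J(\hat\lambda_J^--\hat\lambda_J^+)Y_{T_{J-1}} .$$
Our contrast is
$$\Phi_n(\theta)=\sum_J\hat w_J\,\#\{i:\ t_i\in B_J,\ X_{t_i}\le\theta\cdot Y_{t_i}\}-n\,\theta\cdot\hat D_n .$$
Let $\pi_n$ be the probability measure with density proportional to $e^{\Phi_n(\theta)}$ on the ball $|\theta-\tilde\theta_n|\le r_n$. The estimator is
$$\hat\theta_n=\int\theta\,\pi_n(d\theta).$$

**Remark 1.** Up to a constant, $\Phi_n$ is the log-likelihood obtained by treating the observations of block $J$ as a Poisson sample whose intensity changes from $n\hat\lambda_J^-$ to $n\hat\lambda^+_J$ at the threshold. No tuning constant depends on $\gamma_0$.

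## 3 Rate of convergence

**Theorem 1.** *Under [H] (i), (ii) and [C], the family $\{n(\hat\theta_n-\theta^*)\}_n$ is tight on $\Omega_0$.*

The proof takes up the remainder of this section. We begin with a localization.

Fix $0<\gamma<\min(\gamma_0,1/2)$. Let $\tau_K$ be the first time at which one of $|b|$, $|Y|$, $a^\pm$, $1/a^\pm$, or a running $\gamma$-Hölder seminorm of $a^\pm$ or $Y$, exceeds $K\ge1$, with $\inf\emptyset=1$. Then $P[\tau_K<1]\to0$ as $K\to\infty$. After $\tau_K$, freeze $a$ and $Y$, and continue $Z$ as the solution of (1) with $b=0$. On $\{\tau_K=0\}$ use $a^\pm=1$ and $Y=0$. The continuation is a strong solution, because pathwise uniqueness holds for diffusion coefficients of bounded variation that are bounded away from zero (Nakao, 1972).

Replacing $\Omega_0$ by $\Omega_0\cap\{\tau_K=1\}$, we may thus assume in Sections 3 and 4 that all the listed quantities are bounded by $K$. The letter $C$ denotes nonrandom constants that do not depend on $n$.

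For constant $a=\alpha$ and $b=0$, the solution of (1) is Markov. Its semigroup $P^\alpha_\tau$ has density (Keilson and Wellner, 1978)
$$p^\alpha_\tau(x,y)=\frac{g_\tau(\varphi(y)-\varphi(x))+\beta\,\mathrm{sgn}(y)\,g_\tau(|\varphi(x)|+|\varphi(y)|)}{\sqrt{\alpha(y)}} .$$
Here $g_\tau$ is the $N(0,\tau)$ density, $\varphi(x)=x/\sqrt{\alpha(x)}$, and $\beta=(\sqrt{\alpha^-}-\sqrt{\alpha^+})/(\sqrt{\alpha^-}+\sqrt{\alpha^+})$.

This density is $C^1$ in $x$ and satisfies $\partial_\tau p=\frac12\alpha(x)\partial_x^2p$ for $x\ne0$. The product $\alpha(y)p^\alpha_\tau(x,y)$ is continuous across $y=0$. Since $|\beta|<1$, the density is comparable to $g_\tau(\varphi(y)-\varphi(x))$, uniformly for $\alpha\in[1/K,K]^2$.

Put $\lambda=3/2$. There is $\varepsilon_0>0$ such that, for $\alpha',\alpha''\in[1/K,K]^2$ within distance $\varepsilon_0$ of $\alpha$, and off the axes,
$$p^{\alpha'}_\tau+\sqrt\tau\,|\nabla_{x,y}p^{\alpha'}_\tau|+\tau|\partial_x^2p^{\alpha'}_\tau|\le Cp^\alpha_{\lambda\tau},\qquad |p_\tau^{\alpha'}-p_\tau^{\alpha''}|\le C|\alpha'-\alpha''|\,p^\alpha_{\lambda\tau}. \tag{2}$$
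Indeed, changing $\alpha$ by $\varepsilon$ multiplies $|\varphi(y)-\varphi(x)|$ and $|\varphi(x)|+|\varphi(y)|$ by $1+O(\varepsilon)$. The polynomial factors produced by differentiation are absorbed by the larger variance $\lambda\tau$.

**Lemma 1.** *There are $h_0,C>0$, depending only on $K$ and $\gamma$, such that for $0<t-s\le h_0$ the conditional law of $Z_t$ given $\mathcal F_s$ has a density $q$ satisfying*
$$|q(y)-p^{a_s}_{t-s}(Z_s,y)|\le C(t-s)^\gamma\,p^{a_s}_{\lambda(t-s)}(Z_s,y).$$

*Proof.* Let $\alpha=a_s$ and $A\in\mathcal F_s$. Take $h_0$ so small that $a$ stays within $\varepsilon_0$ of $\alpha$ on $[s,t]$. Let $s<r\le t$, and let $F\ge0$ be a bounded continuous function, which may depend on $\mathcal F_s$. Put
$$\tau_k=2^{-k}(r-s),\qquad \rho_k=r-\tau_k,\qquad \alpha_k=a_{\rho_k},\qquad U_k=P^{\alpha_k}_{\tau_k}F(Z_{\rho_k}).$$
Then $U_k\to F(Z_r)$ boundedly.

Apply Itô's formula on $[\rho_k,\rho_{k+1}]$ to $\psi(\rho,x)=P^{\alpha_k}_{r-\rho}F(x)$. This is legitimate because $\partial_x\psi$ is Lipschitz and $Z$ spends no time at $0$. By (2), the drift satisfies
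$$\Big|\tfrac12(a_\rho-\alpha_k)(Z_\rho)\,\partial_x^2\psi+b_\rho\,\partial_x\psi\Big|\le C\tau_k^{\gamma-1}P^\alpha_{\lambda(r-\rho)}F(Z_\rho).$$
Replacing $\alpha_k$ by $\alpha_{k+1}$ at time $\rho_{k+1}$ causes an error of at most $C\tau_k^\gamma P^\alpha_{\lambda\tau_{k+1}}F(Z_{\rho_{k+1}})$. Summing over $k$ gives
$$\big|E[1_A\{F(Z_r)-P^\alpha_{r-s}F(Z_s)\}]\big|\le C(r-s)^\gamma\sup_{s\le\rho<r}E[1_AP^\alpha_{\lambda(r-\rho)}F(Z_\rho)]. \tag{3}$$

Now let $f\ge0$ be bounded and continuous, and consider the bounded function $N(r)=E[1_AP^\alpha_{\lambda(t-r)}f(Z_r)]$ on $[s,t]$. Use (3) with $F=P^\alpha_{\lambda(t-r)}f$. The semigroup property and $p^\alpha_\tau\le Cp^\alpha_{\lambda\tau}$ give
$$N(r)\le CN(s)+Ch_0^\gamma\sup N.$$
For small $h_0$ it follows that $\sup N\le2CN(s)$. Insert this in (3) with $r=t$ and $F=f$. Since $A$ and $f$ are arbitrary, the lemma follows. ∎

Put $\delta=n^{-1/4}$. Divide each $B_J$ into *short blocks* $I_j=(s_{j-1},s_j]$, with endpoints on the sampling grid and lengths in $[\delta/2,\delta]$. Write $E_j=E[\,\cdot\,|\mathcal F_{s_{j-1}}]$. The next lemma compares counts with occupation times, on spatial scales far below the size $\sqrt h$ of one increment.

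**Lemma 2.** *Let $0<u\le\sqrt\delta$. For each $j$, let $f_j$ be an $\mathcal F_{s_{j-1}}$-measurable random Borel function that vanishes outside $[-u,u]$, with $|f_j|\le1$. Put*
$$N_j=\sum_{t_i\in I_j}f_j(Z_{t_i}),\qquad O_j=n\int_{I_j}f_j(Z_t)\,dt,\qquad \bar N_j=\#\{t_i\in I_j:|Z_{t_i}|\le u\}.$$
*Then, with $c=\min(\gamma,1/4)/4$ and for large $n$:*

- (a) $\sum_jE\bar N_j\le Cnu$ and $\sum_jE[\bar N_j(\bar N_j-1)]\le C(nu)^2\sqrt\delta$;
- (b) $E\,|\sum_j(E_jN_j-O_j)|\le Cn^{1-c}u$;
- (c) $E\,|\sum_j(N_j-O_j)|\le C(\sqrt{nu}+n^{1-c}u)$.

*Proof.* For $|y|\le u$ and $\tau\le\delta$ we have $p^\alpha_{\lambda\tau}(z,y)\le C\tau^{-1/2}G(z)$, where $G(z)=\exp(-z^2/(C\delta))$. By Lemma 1, for every grid time $s$ and every $\mathcal F_s$-measurable random Borel set $A\subset[-u,u]$,
$$E\big[\#\{i:\ s<t_i\le s+\delta,\ Z_{t_i}\in A\}\,\big|\,\mathcal F_s\big]\le Cn|A|\sqrt\delta\,G(Z_s). \tag{4}$$
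The same bound holds for $n$ times the occupation time of $A$, for every $s$.

Lemma 1 also shows that the density of $Z_s$ is at most $Cs^{-1/2}$. Hence $G_j=G(Z_{s_{j-1}})$ satisfies $\sum_jEG_j\le C\delta^{-1/2}$. Applying (4) once, and then twice in succession, proves (a). In the same way, $\sum_jEO_j^2\le C(nu)^2\sqrt\delta$.

In $E_jN_j$ and $E_jO_j$, replace the conditional densities by $p^\alpha_\tau$ with $\alpha=a_{s_{j-1}}$. The error is at most $Cnu\,\delta^{\gamma+1/2}G_j$. What remains is a Riemann sum of step $h$ in $\tau$, and the corresponding integral. Since $|\partial_\tau p^\alpha_\tau|\le C\tau^{-3/2}G_j$, they differ by at most $Cnu\sqrt h\,G_j$. Therefore
$$E\sum_j|E_j(N_j-O_j)|\le Cnu\big(\delta^\gamma+\sqrt{h/\delta}\big).$$
The martingale sums $\sum_j(O_j-E_jO_j)$ and $\sum_j(N_j-E_jN_j)$ have $L^2$ norms at most $Cnu\,\delta^{1/4}$ and $C(\sqrt{nu}+nu\,\delta^{1/4})$, respectively. This proves (b) and (c). ∎

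Call $I_j\subset B_J$ *good* if $L_{s_{j-1}}-L_{T_{J-1}}\ge m^{-2}$, and *bad* otherwise. This property is $\mathcal F_{s_{j-1}}$-measurable. Define the random measures $\nu_u$ by $\nu_u(f)=u^{-1}\int_0^1f(t,Z_t/u)\,dt$.

**Lemma 3.**

- (a) *Almost surely, $\nu_u\to\nu$ vaguely on $[0,1]\times\mathbb R$ as $u\downarrow0$.*
- (b) *Let $\mathcal B_n$ be the union of the bad blocks. For each $A>0$, almost surely,*
$$\sup_{0<u\le Ar_n}u^{-1}\int_{\mathcal B_n}1_{\{|Z_t|\le u\}}\,dt\to0.$$
- (c) *On $\Omega_0$ we have $\hat D_n\to^pD$, $P[\max_J|\hat w_J|>C]\to0$, and $\max|\hat w_J-w_{s_{j-1}}|\to^p0$, where the last maximum is over good blocks $I_j\subset B_J$.*

*Proof.* By Tanaka's formula and Kolmogorov's criterion, $L^x_t$ is jointly continuous and $1/3$-Hölder in $x$ uniformly in $t$, and $L$ is $1/3$-Hölder in $t$; see Revuz and Yor (1999, Chapter VI). The occupation formula gives $\nu_u(dt,dz)=dL^{uz}_t\,dz/a_t(z)$, which proves (a).

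The bad blocks form an initial segment of each $B_J$. So the supremum in (b) is at most
$$Cm\Big\{m^{-2}+\max_j(L_{s_j}-L_{s_{j-1}})+\sup_{t,\ |x|\le Ar_n}|L_t^x-L_t|\Big\}\to0 .$$

For (c), Condition [C] implies that on $\Omega_0$, outside an event of vanishing probability, $|\tilde Z_i-Z_t|\le2Kr_n$ for all $i$ and all $t\in[t_{i-1},t_i]$. Each count in $\hat\lambda^\pm_J$, divided by $n$, is then squeezed between the occupation times of two intervals whose endpoints differ by $O(r_n)$. The occupation formula gives, uniformly in $J$,
$$\hat\lambda_J^\pm=m^{-3}+\big(1+O(m^{-\gamma})\big)\frac{L_{T_J}-L_{T_{J-1}}}{a^\pm_{T_{J-1}}}+O_p\big(r_n/\kappa+\kappa^{1/3}\big).$$
The last term is $O_p(n^{-1/30})$. If $B_J$ contains a good block, then $L_{T_J}-L_{T_{J-1}}\ge m^{-2}$. All three assertions follow. ∎

Since $\nu$ has a density in $z$, graphs $\{z=x_t\}$ are $\nu$-null. Thus (a) also applies to bounded, compactly supported functions with jumps along continuous graphs. By sandwiching, it applies as well when their coefficients and graphs are replaced by uniformly convergent step approximations.

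Put $\chi(z,x)=1_{\{z\le x\}}-1_{\{z\le0\}}$ and
$$H_n(v)=\Phi_n(\theta^*+v/n)-\Phi_n(\theta^*)=\sum_J\hat w_J\sum_{t_i\in B_J}\chi(nZ_{t_i},v\cdot Y_{t_i})-v\cdot\hat D_n .$$
Abbreviate $\chi_v=\chi(z,v\cdot Y_t)$. From the definition of $w$,
$$e^{w_t\chi(z,x)}=\frac{a_t(z)}{a_t(z-x)},\qquad\text{and hence}\qquad \int(e^{w\chi_v}-1)\,d\nu=v\cdot D. \tag{5}$$
The drift of $H_n$ will be $-Q$, where
$$Q(v)=v\cdot D-\int w\chi_v\,d\nu=\int\big(e^{w\chi_v}-1-w\chi_v\big)\,d\nu .$$
The function $Q$ is positively homogeneous and Lipschitz with constant $CL_1$. It vanishes at $v$ only if $w_t\,v\cdot Y_t=0$ for $dL$-almost all $t$. Hence $\min_{|v|=1}Q(v)>0$ on $\Omega_0$.

The following is our inequality of Hájek–Rényi type.

**Lemma 4.** *For every $\eta>0$,*
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big[\sup_{M\le|v|\le2nr_n}\frac{|H_n(v)+Q(v)|}{|v|}>\eta,\ \Omega_0\Big]=0 .$$

*Proof.* (i) Fix $\varepsilon\in(0,1)$ and a finite $\varepsilon$-net of the unit ball. For $e$ in the net, set $x_j=e\cdot Y_{s_{j-1}}$ and
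$$f_j^1(z)=w_{s_{j-1}}\chi(z,x_j),\qquad f_j^2(z)=1_{\{|z-x_j|\le2K\varepsilon\}},$$
$$f^3_j(z)=1_{\{|z|\le K\}},\qquad f_j^4(z)=1_{\{I_j\text{ bad}\}}f_j^3(z).$$
For $R\in[M,4nr_n]$ a power of two, let
$$S^l=R^{-1}\sum_j\sum_{t_i\in I_j}f^l_j(nZ_{t_i}/R).$$
Apply Lemma 2(c) with $u=3KR/n$, which is at most $\sqrt\delta$ for large $n$. By Markov's inequality, each $S^l$ lies within $\varepsilon$ of the corresponding $\nu_{R/n}$-integral, for all $R$ and $e$, outside an event of probability at most
$$C_\varepsilon\sum_R(R^{-1/2}+n^{-c})\le C_\varepsilon\big(M^{-1/2}+n^{-c}\log n\big).$$
By Lemma 3, uniformly in $R$ and up to $o(1)$, these integrals equal $e\cdot D-Q(e)$ for $l=1$, are at most $C\varepsilon L_1$ for $l=2$, are at most $CL_1$ for $l=3$, and vanish for $l=4$.

(ii) Given $v$, choose $R$ with $R/2<|v|\le R$ and $e$ with $|v/R-e|\le\varepsilon$. For large $n$ we have $|v\cdot Y_{t_i}/R-x_j|\le2K\varepsilon$ whenever $t_i\in I_j$. By the monotonicity of $\chi$ in $x$ and Lemma 3(c), outside an event of vanishing probability,
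$$\big|R^{-1}\{H_n(v)+v\cdot\hat D_n\}-S^1\big|\le CS^2+o_p(1)\,S^3+CS^4 .$$
Only the size of the estimated weights enters this bound, so their dependence on the whole sample does not matter. Together with (i), it yields
$$|H_n(v)+Q(v)|\le\{C\varepsilon(1+L_1)+o_p(1)\}\,|v|$$
uniformly in $v$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.* We have
$$n(\hat\theta_n-\theta^*)=\frac{\int_{V_n}v\,e^{H_n(v)}\,dv}{\int_{V_n}e^{H_n(v)}\,dv},\qquad V_n=\{v:|\theta^*+v/n-\tilde\theta_n|\le r_n\}.$$
Let $\varepsilon>0$. By [C] and Lemma 4, there are $q,M>0$ such that, for large $n$ and on $\Omega_0$ outside an event of probability $\varepsilon$,
$$\{|v|\le nr_n/2\}\subset V_n,\qquad H_n(v)\le-q|v|\quad\text{for all }v\in V_n\text{ with }|v|\ge M. \tag{6}$$
By Lemmas 2(a) and 3(c), $\sup_{|v|\le M}|H_n(v)|=O_p(1)$. So the numerator and the reciprocal of the denominator are both tight. ∎

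## 4 Asymptotic distribution of the threshold estimator

On an extension of the probability space, let $\Pi$ be, conditionally on $\mathcal F$, a Poisson random measure with intensity $\nu$. Define
$$H(v)=\int w_t\,\chi(z,v\cdot Y_t)\,\Pi(dt,dz)-v\cdot D,$$
$$\pi(dv)=\frac{e^{H(v)}\,dv}{\int e^{H(x)}\,dx},\qquad \zeta=\int v\,\pi(dv).$$

**Theorem 2.** *Assume [H] and [C]. On $\Omega_0$, the measure $\pi$ is well defined and has a finite second moment, and*
$$n(\hat\theta_n-\theta^*)\to\zeta\qquad\mathcal F\text{-stably in law}.$$
*Moreover, for each $e\ne0$, the variable $\pi_n\{\theta:e\cdot\theta\le e\cdot\theta^*\}$ converges stably on $\Omega_0$ to a uniform variable on $[0,1]$ independent of $\mathcal F$.*

Consequently, the quantiles of $e\cdot\theta$ under $\pi_n$ give confidence intervals with asymptotically exact coverage, conditionally on any subevent of $\Omega_0$ of positive probability.

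We first find the limit of the point process $\Pi_n=\sum_{i=1}^n\delta_{(t_i,\,nZ_{t_i})}$.

**Lemma 5.** *$\Pi_n\to\Pi$ stably in law, for the vague topology on $[0,1]\times\mathbb R$.*

*Proof.* Let $f\ge0$ be continuous with compact support, and let $\Lambda=\nu(1-e^{-f})$. We must show that $E[\xi e^{-\Pi_n(f)}]\to E[\xi e^{-\Lambda}]$ for every bounded $\mathcal F$-measurable $\xi$. Put
$$F_j=\exp\Big\{-\sum_{t_i\in I_j}f(s_{j-1},nZ_{t_i})\Big\},\qquad e_j=1-E_jF_j .$$
We use Lemma 2 with $u=C/n$. Part (a) gives $e^{-\Pi_n(f)}-\prod_jF_j\to^p0$, and (4) gives $e_j\le C\sqrt\delta$.

With $N_j$ formed from the function $1-e^{-f(s_{j-1},\,n\,\cdot)}$, we have
$$0\le N_j-(1-F_j)\le\bar N_j(\bar N_j-1)/2.$$
Lemmas 2(a), 2(b) and 3(a) therefore yield $\sum_je_j\to^p\Lambda$, and so $\prod_j(1-e_j)\to^pe^{-\Lambda}$.

Fix $A>0$ and let $j_A$ be the largest index with $\sum_{j\le j_A}e_j\le A$. As $e_j$ is predictable,
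$$\mathcal E_k=\prod_{j\le k\wedge j_A}\frac{F_j}{1-e_j}$$
is a martingale. It is bounded by $e^{2A}$ for large $n$. Its total variation is at most $C\sum_{j\le j_A}(1-F_j+e_j)$. This is bounded in $L^2$, because $1-F_j$ has conditional mean $e_j$ and conditional variance at most $e_j$.

Let $\mathcal E$ be its terminal value. For bounded $\xi'$, the martingale $M_t=E[\xi'|\mathcal F_t]$ is continuous by [H] (iii). Hence
$$|E[\xi'(\mathcal E-1)]|\le E\Big[\max_j|M_{s_j}-M_{s_{j-1}}|\sum_j|\mathcal E_j-\mathcal E_{j-1}|\Big]\to0 .$$
On $\{\Lambda<A\}$ we have $\prod_jF_j-\mathcal Ee^{-\Lambda}\to^p0$. Take $\xi'=\xi e^{-\Lambda}1_{\{\Lambda<A\}}$ and then let $A\to\infty$. ∎

*Proof of Theorem 2.* (i) Define $H_n^*$ like $H$, with $\Pi_n$ in place of $\Pi$. The number of indices with $|nZ_{t_i}|\le KM$ is $O_p(1)$. For the number of such indices in bad blocks, the sum of the blockwise conditional means tends to zero by Lemmas 2(b) and 3(b). By Lenglart's inequality, that number itself tends to zero in probability. Lemma 3(c) now gives
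$$\sup_{|v|\le M}|H_n(v)-H_n^*(v)|\to^p0\quad\text{on }\Omega_0 .$$

For each fixed $v$, almost surely $\Pi$ has no atom on $\{z=0\}\cup\{z=v\cdot Y_t\}$. By Lemma 5 and the continuous mapping theorem, $e^{H_n^*}\to e^H$ stably in $L^1(\{|v|\le M\})$, jointly with $H_n^*(v)\to H(v)$ at any fixed point.

By (6), $\int_{V_n\cap\{|v|>M\}}(1+|v|^2)e^{H_n}\,dv$ tends to zero in probability on $\Omega_0$ as $M\to\infty$, uniformly in large $n$. Passing to the limit on annuli shows that the same is true for $H$. Thus $\pi$ has a finite second moment, and the rescaled measures $\pi_n$ converge stably to $\pi$, together with their means.

(ii) Put $H^v(x)=H(v+x)-H(v)$. By (5), conditionally on $\mathcal F$, $e^{H(v)}$ is the likelihood ratio that changes the intensity of $\Pi$ to $dL_t\,dz/a_t(z-v\cdot Y_t)$. The shift $z\mapsto z-v\cdot Y_t$ restores $\nu$. Hence, for every measurable $\Psi\ge0$,
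$$E[e^{H(v)}\Psi(H^v)\,|\,\mathcal F]=E[\Psi(H)\,|\,\mathcal F]. \tag{7}$$
Observe that $1/\int e^H=e^{H^v(-v)}/\int e^{H^v}$. Integrating (7) over $v$, we get on $\Omega_0$
$$E\Big[\int\Psi(H^v)\,\pi(dv)\,\Big|\,\mathcal F\Big]=E\Big[\Psi(H)\int\frac{e^{H(-v)}}{\int e^H}\,dv\,\Big|\,\mathcal F\Big]=E[\Psi(H)\,|\,\mathcal F]. \tag{8}$$
Take $\Psi(H)=g(\pi\{x:e\cdot x\le0\})$. Then $\Psi(H^v)=g(\pi\{x:e\cdot x\le e\cdot v\})$, whose $\pi$-integral is $\int_0^1g$. This proves the last assertion. ∎

## 5 Asymptotic efficiency

We now compare $\hat\theta_n$ with estimators that know everything except $\theta$.

**[E]** $X_0$ and $Y$ are nonrandom. The function $b(t,x)$ is bounded and Borel. The functions $a^\pm(t,x)$ are bounded above and away from zero and, for some $\varrho\in(1/2,1]$,
$$|a^\pm(t,x)-a^\pm(s,y)|\le C(|t-s|^{1/2}+|x-y|)^\varrho.$$
The law $P_\theta$ of $X$ is given in one of two ways.

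- (a) $Y$ is Lipschitz and $dX_t=b(t,X_t)\,dt+\sqrt{a^\pm(t,X_t)}\,dW_t$, where the sign is that of $X_t-\theta\cdot Y_t$.
- (b) $Y$ is Hölder continuous, $a^\pm$ do not depend on $x$, and $X-\theta\cdot Y$ solves (1) with $b=0$.

One-dimensional martingale problems with bounded measurable coefficients and uniformly positive variance are well posed (Stroock and Varadhan, 1979, Exercise 7.3.3). Well-posedness implies the martingale representation property (Jacod and Shiryaev, 2003, Theorem III.4.29). So [H] holds on the completed canonical filtration under $P=P_{\theta^*}$.

The accuracy depends on the local time, so we weight the risk. Let $\xi$ be any $\mathcal F$-measurable variable with $0\le\xi\le1_{\Omega_0}$. Let $\xi_n\in[0,1]$ be statistics with $\xi_n\to\xi$ in $P$-probability; the conditional expectations of $\xi$ given the sample are one choice.

**Theorem 3.** *Assume [E]. Every sequence of estimators $\check\theta_n$, which may depend on $b$ and $a^\pm$, satisfies*
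$$\lim_{B\to\infty}\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|\theta-\theta^*|\le M/n}E_\theta\Big[\xi_n\big(|n(\check\theta_n-\theta)|^2\wedge B\big)\Big]\ \ge\ E[\xi|\zeta|^2].$$
*If [C] holds under $P$, then $\hat\theta_n$ achieves equality, also with $\limsup$ in place of $\liminf$.*

**Lemma 6.** *Let $v_n\to v$. Let $P_n$ and $P'_n$ be the laws of the sample under $\theta^*$ and $\theta^*+v_n/n$. There are probability densities $\mathcal L_n$ with respect to $P_n$ such that*
$$\|P_n'-\mathcal L_nP_n\|_{TV}\to0,\qquad \log\mathcal L_n-H_n^*(v)\to0\quad\text{in }P\text{-probability}.$$

*Proof.* Put $U_i=X_{t_i}-\theta^*\cdot Y_{t_i}$ and $d_i=v_n\cdot Y_{t_i}/n=O(h)$. Let $\mathcal K_i$ and $\mathcal K_i'$ be the transition kernels of $U$ under the two laws. Given $U_{i-1}=x$, let $\alpha$ be the value of $(a^-,a^+)$ at time $t_{i-1}$; it is the same under both laws. Define
$$\tilde{\mathcal K}_i(x,dy)=\frac1{c_i(x)}\,\frac{\alpha(y)}{\alpha(y-d_i)}\,\mathcal K_i(x,dy),$$
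where $c_i(x)$ normalizes. Let $\mathcal L_nP_n$ be the law of the chain with these kernels.

Write $\mathsf h$ for the $L^2$ distance between square roots of densities. Call a quantity *negligible* if it is $O(n^{-k})$ for every $k$, uniformly in $i$ and $x$.

(i) Suppose that $|x|>\sqrt h\log n$. The probability of coming within $O(h)$ of the threshold during the step is negligible, so $\tilde{\mathcal K}_i$ and $\mathcal K_i$ differ negligibly in total variation.

In case (a), the two martingale problems agree until that happens, so $\mathcal K_i'$ and $\mathcal K_i$ also differ negligibly. In case (b), they differ negligibly from two Gaussian laws with a common variance of order $h$, whose means differ by $d_i-d_{i-1}=o(h)$. In both cases $\mathsf h^2(\mathcal K_i',\tilde{\mathcal K}_i)=o(h)$.

(ii) Suppose that $|x|\le\sqrt h\log n$, and fix $\gamma'\in(1/4,\varrho/2)$. In case (a), since $\gamma'/\varrho<1/2$, the $\gamma'/\varrho$-Hölder seminorm of $X$ over the step exceeds one only with negligible probability. Stop at that moment and continue as in Section 3. In both cases Lemma 1 then applies to $X-\theta\cdot Y$ under each law, with exponent $\gamma'$ and a nonrandom constant.

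Because $\lambda<2$, we have $\int(p^\alpha_{\lambda h})^2/p^\alpha_h\,dy\le C$. So $\mathcal K_i$ and $\mathcal K_i'$ are within $\mathsf h$-distance $Ch^{\gamma'}$ of the densities $p^\alpha_h(x,y)$ and $p^\alpha_h(x-d_{i-1},y-d_i)$, respectively.

The function $k(x,y)=\alpha(y)p^\alpha_h(x,y)$ is Lipschitz, and (2) gives $\|\nabla\sqrt k\|_{L^2(dy)}\le Ch^{-1/2}$. Therefore the two functions
$$p^\alpha_h(x-d_{i-1},y-d_i)=\frac{k(x-d_{i-1},y-d_i)}{\alpha(y-d_i)}\quad\text{and}\quad\frac{\alpha(y)\,p^\alpha_h(x,y)}{\alpha(y-d_i)}=\frac{k(x,y)}{\alpha(y-d_i)}$$
are within $\mathsf h$-distance $C\sqrt h$. It follows that $\mathsf h(\mathcal K'_i,c_i\tilde{\mathcal K}_i)\le Ch^{\gamma'}$. In particular $\sqrt{c_i}=1+O(h^{\gamma'})$, and so $\mathsf h^2(\mathcal K'_i,\tilde{\mathcal K}_i)\le Ch^{2\gamma'}$.

(iii) Under $P_n'$, the number of steps of type (ii) is $O_p(\sqrt n\log n)$. To see this, compare them with the occupation time of a strip of width $C\sqrt h\log n$, using the modulus of continuity, and bound the expected local times by Tanaka's formula. As $2\gamma'>1/2$,
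$$\Sigma_n:=\tfrac12\sum_i\mathsf h^2(\mathcal K_i',\tilde{\mathcal K}_i)(U_{i-1})\to0\quad\text{in }P_n'\text{-probability}.$$
Consider the process that uses $\tilde{\mathcal K}_i$ as long as the partial sums of $\Sigma_n$, including the current term, are at most $\varepsilon$, and uses $\mathcal K_i'$ afterwards. Its Hellinger affinity with $P_n'$ is at least $1-\varepsilon$. It can be coupled with $\mathcal L_nP_n$ up to the switch. Hence
$$\|P_n'-\mathcal L_nP_n\|_{TV}\le P_n'[\Sigma_n>\varepsilon]+2\sqrt{2\varepsilon},$$
which proves the first assertion.

(iv) Under $P$,
$$\log\mathcal L_n=\sum_iw_{t_{i-1}}\chi(Z_{t_i},d_i)-\sum_i\log c_i .$$
By Lemma 5, the first sum is $\int w\chi_v\,d\Pi_n+o_p(1)$. For the second, note that
$$c_i-1=E[\psi_i|\mathcal F_{t_{i-1}}],\qquad \psi_i=e^{w_{t_{i-1}}\chi(Z_{t_i},d_i)}-1,\qquad|\psi_i|\le C1_{\{|Z_{t_i}|\le Ch\}} .$$
We may use the localization of Section 3. Indeed, on $\{\tau_K>t_{i-1}\}$ it changes $c_i$ by at most $CP[\tau_K<t_i|\mathcal F_{t_{i-1}}]$, and the sum of these changes has mean at most $CP[\tau_K<1]$.

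Put $A_j=\sum_{t_i\in I_j}|c_i-1|$. By (4), the part of this sum from index $i$ onwards has $\mathcal F_{t_{i-1}}$-conditional mean at most $C\sqrt\delta$. Hence, by Lemma 2(a),
$$\sum_jEA_j^2\le C\sqrt\delta\sum_jEA_j\to0.$$
This controls both the quadratic term of the logarithm and the blockwise martingale part, so that
$$\sum_i\log c_i=\sum_jE_j\sum_{t_i\in I_j}\psi_i+o_p(1).$$
By (4) again, freezing $w$ and $Y$ at $s_{j-1}$ and replacing $v_n$ by $v$ changes the right side by $o_p(1)$. Lemmas 2(b) and 3(a) then give the limit $\int(e^{w\chi_v}-1)\,d\nu$, which is $v\cdot D$ by (5). ∎

*Proof of Theorem 3.* (i) Let $\ell(x)=|x|^2\wedge B$ and let $\mathcal U_M$ be the ball of radius $M$. For a probability measure $\mu$, put $r(\mu)=\inf_y\int\ell(y-v)\,\mu(dv)$. The functional $r$ is translation invariant and continuous in total variation.

Bound the supremum over $\theta$ from below by the average over $v=n(\theta-\theta^*)\in\mathcal U_M$. By Lemma 6 and dominated convergence in $v$, this average is at least
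$$\frac1{|\mathcal U_M|}E\Big[\xi_n\inf_y\int_{\mathcal U_M}\ell(y-v)\,\mathcal L_n(v)\,dv\Big]-o(1),$$
where $\mathcal L_n(v)$ corresponds to $v_n\equiv v$. Also, $\int_{\mathcal U_M}(e^{H_n^*}-\mathcal L_n)_+\,dv\to^p0$, because $\sup_{\mathcal U_M}H_n^*$ is tight.

By the stable $L^1$ convergence of $e^{H_n^*}$ and Fatou's lemma, the lower limit is at least
$$\frac1{|\mathcal U_M|}\int_{\mathcal U_M}E\big[\xi\,e^{H(x)}\,r\big(\pi(\cdot\,|\,\mathcal U_M)\big)\big]dx=\frac1{|\mathcal U_M|}\int_{\mathcal U_M}E\big[\xi\,r\big(\pi(\cdot\,|\,\mathcal U_M-x)\big)\big]dx .$$
The equality is (7). As $M\to\infty$, the set $\mathcal U_M-x$ contains any fixed ball for a fraction of points $x$ tending to one. So the right side tends to $E[\xi\,r(\pi)]$.

As $B\to\infty$, the minimizers defining $r(\pi)$ stay bounded, and $r(\pi)$ increases to $\int|v-\zeta|^2\pi(dv)$. Replacing $H$ by $H^v$ changes $\zeta$ into $\zeta-v$. Hence (8) gives
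$$E\Big[\xi\int|v-\zeta|^2\pi(dv)\Big]=E[\xi|\zeta|^2],$$
which proves the lower bound.

(ii) Let $v_n\to v$. The densities $\mathcal L_n$ converge in law to $e^{H(v)}$, which has mean one, so they are uniformly integrable. By Lemma 6, the joint stable convergence in the proof of Theorem 2, and (7),
$$E_{\theta^*+v_n/n}\big[\xi_n\,\ell(n(\hat\theta_n-\theta^*)-v_n)\big]\to E[\xi\,e^{H(v)}\ell(\zeta-v)]=E[\xi\,\ell(\zeta)].$$
Since the convergent sequence $v_n$ is arbitrary, the convergence is uniform on $\mathcal U_M$. Letting $B\to\infty$ completes the proof. ∎

**Remark 2.** Lemma 6 can be applied conditionally. Theorem 3 therefore remains true when $Y$, $b$ and $a^\pm$ are random, independent of $W$, and revealed to the competing estimator, provided that [E] holds for almost every realization and [H] holds for the joint model. This covers a Brownian covariate in case (b), and exogenous stochastic volatility that is Hölder continuous of order above $1/4$.

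## 6 Initial estimator for $\theta$

It remains to verify [C]. We do so when the whole observed vector is an Itô process with two regimes.

**[V]** $V=(X,Y)$ is an Itô process whose drift has bounded paths. Its diffusion matrix is $S_t^+$ when $Z_t>0$ and $S_t^-$ when $Z_t\le0$. The processes $S^\pm$ are adapted and Hölder continuous of a nonrandom positive order, and
$$a_t^\pm=(1,-\theta^*)\,S^\pm_t\,(1,-\theta^*)^{\mathsf T}>0.$$

The matrices $S^\pm$ may be degenerate, so $Y$ may have constant or Lipschitz coordinates. Condition [V] implies [H] (i), (ii), and it holds in case (a) of [E].

Put $k=\lceil n^{1/4}\rceil$ and
$$\hat S_i=\frac nk\sum_{l=i+1}^{i+k}(V_{t_l}-V_{t_{l-1}})(V_{t_l}-V_{t_{l-1}})^{\mathsf T}.$$
Call an index $i\le n-2\sqrt n$ *flagged* if $|\hat S_{i'}-\hat S_{i''}|>1/\log n$ for some $i',i''\in[i,i+\sqrt n]$. Let $\tilde\theta_n$ be the minimizer of least norm of
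$$\theta\mapsto\max_{i\text{ flagged}}|X_{t_i}-\theta\cdot Y_{t_i}|,$$
with $\tilde\theta_n=0$ if no index is flagged.

**Theorem 4.** *Under [V], $|\tilde\theta_n-\theta^*|=O_p(n^{-1/4}\sqrt{\log n})$ on $\Omega_0$. In particular, [C] holds.*

*Proof.* (i) After localization, the Burkholder–Davis–Gundy inequality shows that $\hat S_i$ differs from the average of the diffusion matrix over $[t_i,t_{i+k}]$ by $O(k^{-1/2})$ in every $L^q$. The maximum of these differences over $i$ is therefore $O_p(n^{-1/10})$.

By the Hölder continuity of $S^\pm$, with probability tending to one, every flagged $i$ is such that $Z$ has a zero in $[t_i,t_i+2n^{-1/2}]$. Lévy's modulus of continuity gives $\max_{i\text{ flagged}}|Z_{t_i}|=O_p(n^{-1/4}\sqrt{\log n})$. Comparing $\tilde\theta_n$ with $\theta^*$ in the criterion, we obtain
$$\max_{i\text{ flagged}}|(\tilde\theta_n-\theta^*)\cdot Y_{t_i}|=O_p\big(n^{-1/4}\sqrt{\log n}\big). \tag{9}$$

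(ii) For rational $q\in[0,1)$ and $l\in\mathbb N$, consider the stopping time
$$\tau=\inf\{t\ge q:\ Z_t=0,\ |w_t|\ge1/l\}.$$
We claim that on $\{\tau<1\}$ the index $\lceil n\tau\rceil$ is flagged with probability tending to one.

On $[\tau,\tau+n^{-1/2}/2]$, the martingale part of $Z$ is a Brownian motion run for a time of order $n^{-1/2}$, while the drift contributes $O_p(n^{-1/2})$. So with probability tending to one, $Z$ reaches both $n^{-1/3}$ and $-n^{-1/3}$ in this interval. Over time spans of length $2k/n$, the oscillation of $Z$ is $O_p(n^{-3/8}\sqrt{\log n})=o_p(n^{-1/3})$. Hence $Z$ keeps its sign for $2k$ steps after each of these two visits.

There are therefore admissible indices $i',i''$ with $\hat S_{i'}\to^pS^+_\tau$ and $\hat S_{i''}\to^pS^-_\tau$. These limits differ, because $w_\tau\neq0$. This proves the claim.

(iii) Every $t\in(0,1)$ with $Z_t=0$ and $w_t\ne0$ is a limit of stopping times from the countable family in (ii). If a vector $e$ is orthogonal to $Y_\tau$ for all members with $\tau<1$, then $\int w_t^2(e\cdot Y_t)^2dL_t=0$. Thus on $\Omega_0$ these vectors $Y_\tau$ span $\mathbb R^p$.

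Outside an event of arbitrarily small probability, a fixed finite subfamily already spans. By (ii) and the continuity of $Y$, the maximum in (9) then includes vectors converging to a spanning set. The theorem follows. ∎

Under [V] and [H] (iii), Theorems 1, 2 and 4 thus provide a fully data-driven procedure.

## 7 Examples

**Threshold diffusions.** Let $dX_t=b_t\,dt+\sigma(X_t)\,dW_t$, where $\sigma$ is unknown, bounded away from zero, and Hölder continuous on each side of a jump at $\theta^*$. Take $Y\equiv1$ and write $a^\pm=\sigma(\theta^*\pm)^2$. Then $\Omega_0=\{L_1>0\}$, and
$$H(v)=-vL_1\Big(\frac1{a^-}-\frac1{a^+}\Big)+\log\frac{a^+}{a^-}\times\begin{cases}N^+(L_1v/a^+),&v\ge0,\\[2pt]-N^-(L_1|v|/a^-),&v<0,\end{cases}$$
where $N^\pm$ are independent standard Poisson processes.

This is the process that Brutsche and Rohde (2025) found for oscillating Brownian motion. Theorem 2 shows that it governs the whole nonparametric class. Under [E], Theorem 3 shows that no estimator improves on $\hat\theta_n$ in local asymptotic minimax quadratic risk. This includes the maximum likelihood estimator computed with known coefficients.

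**Stochastic volatility.** Theorems 1, 2 and 4 allow $a^\pm$ to be path dependent, correlated with $W$, and arbitrarily rough in the Hölder scale. The size of the volatility jump may vary in time and change sign.

**Threshold surfaces.** Let $(x_1,\dots,x_d)$ be a multidimensional Itô process whose diffusion matrix switches across a hyperplane $x_1=\theta\cdot(1,x_2,\dots,x_d)$. Taking $X=x_1$ and $Y=(1,x_2,\dots,x_d)$, all coefficients of the hyperplane are estimated at rate $n$ on $\Omega_0$. Adding monomials to $Y$ covers polynomial graphs.

Two limitations should be noted. The exact lower bound is proved only under [E] and its conditional version. Also, the results say nothing about interfaces across which $S$ jumps while the normal variance $a$ does not, since $\Omega_0$ is then empty.
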